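\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{firstdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cont}{cont}

\title{The largest index of an indecomposable design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $t$-$(v,k,\lambda)$ design, with repeated blocks allowed, is indecomposable if it is not a union of two designs of smaller index on the same points. For fixed $1\le t<k$ with $k\ge3$, we show that the logarithm of the largest index of such a design has order $v^t$. More precisely, put $K=\binom kt$ and $N=\binom vt$. Hadamard's inequality bounds the largest index by $\binom vk K^{N/2}$, and we prove that it is at least $(K/2e)^{N/2}$ for all large $v$. Thus the base in the classical upper bound is correct up to a factor that depends on neither $t$ nor $k$. The construction uses an inclusion matrix having both a unimodular minor and a very large minor. We illustrate the result with regular uniform hypergraphs and with triple systems.
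\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of nonnegative integer solutions to the equations that define a block design. Fix integers $1\le t<k$. A {\bf weighting} of a family of $k$-sets, called {\bf blocks}, assigns a real number to each block. The {\bf load} of a $t$-set is the total weight of the blocks containing it. A {\bf $t$-$(v,k,\lambda)$ design} is a weighting of the $k$-subsets of a $v$-set by nonnegative integers in which every $t$-subset has load $\lambda>0$. The number $\lambda$ is the {\bf index}. Designs with the same $t$, $v$ and $k$ can be added, and a design is {\bf indecomposable} if it is not a sum of two others.

Every design is a sum of indecomposable ones, and Engel \cite{engel} showed that there are finitely many of these for given $t$, $v$ and $k$. We ask how large they can be.

\begin{firstdef}
Let $\Lambda(t,k,v)$ be the largest index of an indecomposable $t$-$(v,k,\lambda)$ design. Throughout, we write $K=\binom kt$ and $N=\binom vt$.
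\end{firstdef}

The question has been studied most for $t=1$, where designs are regular hypergraphs. With no restriction on the block size, it is the maximum depth problem of Huckemann, Jurkat and Shapley (see \cite{graver}), and Alon and V\~u \cite{alonvu} showed that the answer is $v^{(1/2+o(1))v}$. For fixed block size it was taken up by Alon and Berman \cite{alonberman}, who settled $k=2$, where the growth is linear. F\"uredi \cite{furedi} disproved their conjecture of polynomial growth for every $k$ with examples of block size $3$ and index at least $2^{(v-6)/2}$. For $t=2$, the study of indecomposable triple systems goes back to Kramer \cite{kramer}, and Archdeacon and Dinitz \cite{ad} proved that they exist for every index. The general upper bound, obtained from Hadamard's inequality, is essentially $K^{N/2}$. We know of no earlier lower bound exponential in $N$ for any $t\ge2$.

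Our main result, Theorem~\ref{t:main}, says that this upper bound is nearly attained. For fixed $t$ and $k$ we prove
\begin{equation}\label{e:intro}
\Big(\frac{K!}{2^{K-1}}\Big)^{1/K}\le\liminf_{v\to\infty}\Lambda(t,k,v)^{2/N}
\le\limsup_{v\to\infty}\Lambda(t,k,v)^{2/N}\le K.
\end{equation}
The left side exceeds $1$ whenever $k\ge3$, so $\log\Lambda(t,k,v)$ has order $v^t$ in every case except that of graphs. It also exceeds $K/2e$, so the two sides of \eqref{e:intro} differ by an absolute constant factor. We do not determine the exact base.

The proof has three steps. In Section~\ref{s:core}, we construct a family of blocks whose inclusion matrix has a unitriangular maximal submatrix and also a very large maximal minor. This gives a lattice of small rank and large volume. In Section~\ref{s:amp}, we add a few blocks that cut the lattice down to a line while preserving almost all of its volume. The result is a finite configuration that forces two loads to have a ratio with a large denominator. In Section~\ref{s:chain}, we pack copies of this configuration into a $v$-set and connect them in series. Section~\ref{s:examples} gives some special cases.

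From now on $t$ and $k\ge3$ are fixed, so $K\ge3$. Implied constants may depend on $t$ and $k$, and logarithms are natural.

\section{First step: An inclusion matrix with one unimodular minor and one large minor}\label{s:core}

\subsection{The Mahler measure of the determinant}

The following constant governs the size of our minors.

\begin{definition}
Let $Z=(z_{ij})$ be a $K\times K$ matrix whose entries are independent and uniformly distributed on the complex unit circle. We set $m_K=\E\log|\det Z|$.
\end{definition}

We bound $m_K$ one row at a time, as Barvinok \cite{barvinok} did for Gaussian matrices.

\begin{lemma}\label{l:mahler}
We have $m_K\ge\frac12\log(K!/2^{K-1})>0$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_K$ be independent and uniform on the unit circle, and let $c$ be a complex unit vector. K\"onig's form of the Khintchine inequality \cite{konig} states that, for $0<p<1$,
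\[
\Big\|\sum c_iz_i\Big\|_p\ge\min\Big\{\|g\|_p,\ \Big\|\frac{z_1+z_2}{\sqrt2}\Big\|_p\Big\},
\]
where $g$ is a standard complex Gaussian. As $p\to0$, the two norms on the right tend to $0.749\ldots$ and $1/\sqrt2$. Hence $\E\log|\sum c_iz_i|^2\ge-\log2$. A positive semidefinite Hermitian form $Q(z)$ is $\E Q$ times a convex combination of forms $|\sum c_iz_i|^2$. Concavity of the logarithm therefore gives $\E\log Q\ge\log\E Q-\log2$.

Let $Q_j$ be the conditional expectation of $|\det Z|^2$ given the first $j$ rows. As a function of row $j$, this is a positive semidefinite Hermitian form with mean $Q_{j-1}$. Also $Q_1=K!$, since distinct permutations give distinct monomials in the last $K-1$ rows. Thus
\[
2m_K=\E\log Q_K\ge\log K!-(K-1)\log2. \qedhere
\]
\end{proof}

\subsection{A periodic family of blocks}

We now realize $Z$ as the symbol of an inclusion matrix, using a variant of Bush's polynomial construction of orthogonal arrays \cite{bush}. Let $T_1,\dots,T_K$ be the $t$-subsets of $\{1,\dots,k\}$, and let $R=\Z[x_1,\dots,x_k,a_1,\dots,a_K]$ be a polynomial ring. For $1\le i,j\le K$, put
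\[
\e_{ij}=a_j\Big(X^t-\prod_{u\in T_i}(X-x_u)\Big)\in R[X].
\]
These polynomials have degree less than $t$ in $X$. Their constant terms are distinct monomials up to sign, so they form a basis of a free abelian group. We identify this group with $\Z^D$, where $D=K^2$.

\begin{definition}
For $f,g\in\Z^D$ and $1\le i,j\le K$, define subsets of $\{1,\dots,k\}\times R$ by
\[
B(j,f)=\{(u,f(x_u)+a_jx_u^t):1\le u\le k\},\qquad
T(i,g)=\{(u,g(x_u)):u\in T_i\}.
\]
Let $\B_n$ be the family of blocks $B(j,f)$ with $f\in\{0,\dots,n-1\}^D$. Let $M$ be the inclusion matrix whose columns are indexed by $\B_n$ and whose rows are indexed by the $t$-sets lying in at least one of these blocks.
\end{definition}

A polynomial of degree less than $t$ is determined by $t$ values, so the sets $T(i,g)$ are distinct. Since $\e_{ij}(x_u)=a_jx_u^t$ for $u\in T_i$, the $t$-subsets of $B(j,f)$ are
\begin{equation}\label{e:inc}
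T(i,f+\e_{ij}),\qquad 1\le i\le K.
\end{equation}
In particular, the blocks are distinct too. The matrix $M$ has $Kn^D$ columns and at most $K(n+1)^D$ rows. Each row has at most $K$ ones, and the row $T(i,g)$ has exactly $K$ when $g\in\{1,\dots,n-1\}^D$. We write $M[I]$ for the submatrix formed by a set $I$ of rows.

\begin{lemma}\label{l:minors}
There are sets $I_0$ and $I_1$, each of $Kn^D$ rows, such that
\[
\det M[I_0]=\pm1\qquad\text{and}\qquad
\log|\det M[I_1]|\ge m_Kn^D-O(n^{D-1}\log n).
\]
\end{lemma}

\begin{proof}
Match the column $B(j,f)$ with the row $T(j,f+\e_{jj})$, and let $I_0$ be the set of matched rows. By \eqref{e:inc}, any other row of $I_0$ meeting this column is matched with $B(i,f+\e_{ij}-\e_{ii})$ for some $i\ne j$. Passing from $f$ to $f+\e_{ij}-\e_{ii}$ lowers the sum of the diagonal coordinates. If we order by this sum, then $M[I_0]$ is unitriangular.

For the large minor, consider the infinite inclusion matrix in which $f$ and $g$ range over $\Z^D$. Under the Fourier transform it becomes multiplication by $Z$ on the space of square-integrable $\mathbb{C}^K$-valued functions on the $D$-dimensional torus. Thus $M^{\mathsf T}M$ is the compression of $Z^*Z$ to the subspace spanned by $\B_n$. Let $\{y_s\}$ be an orthonormal eigenbasis of this compression. For $\varepsilon>0$, Jensen's inequality gives
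\begin{align*}
\log\det(M^{\mathsf T}M+\varepsilon)
&=\sum_s\log\langle y_s,(Z^*Z+\varepsilon)y_s\rangle
\ge\sum_s\langle y_s,\log(Z^*Z+\varepsilon)y_s\rangle\\
&=n^D\,\E\log\det(Z^*Z+\varepsilon)\ge2m_Kn^D.
\end{align*}
Here we evaluated the trace in the standard basis. Let $\varepsilon\to0$. By the Cauchy--Binet formula, $\det M^{\mathsf T}M$ is the sum of the squares of the maximal minors. Each omits $O(n^{D-1})$ rows, so there are only $\exp(O(n^{D-1}\log n))$ of them.
\end{proof}

\subsection{The lattice of loads}

A sublattice $L\subseteq\Z^r$ is {\bf saturated} if it contains every integer vector in its real span. Its {\bf volume} $\vol L$ is the volume of a fundamental parallelepiped inside this span. We always have $\vol L\ge1$, with equality by convention for $L=0$.

Call a block of $\B_n$ {\bf light} if one of its $t$-subsets lies outside $I_0\cap I_1$ or in fewer than $K$ blocks. Let $\Ss$ be the set of all $t$-subsets of light blocks, and let $\T$ be the set of remaining rows. Then
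\[
|\Ss|=O(n^{D-1})\qquad\text{and}\qquad\T\subseteq I_0\cap I_1.
\]
The {\bf base weighting} gives weight $1/(2K)$ to each light block and $1/K$ to each other block. It has load $1$ on $\T$. Its loads on $\Ss$ form a vector $s^0$ whose entries are multiples of $1/(2K)$ lying strictly between $0$ and $1$.

\begin{theorem}\label{t:lattice}
Let $L_n\subseteq\Z^{\Ss}$ consist of the integer combinations of columns of $M$ that vanish on $\T$. For large $n$, this lattice is nonzero and saturated, and
\[
m_Kn^D-O(n^{D-1}\log n)\le\log\vol L_n\le O(n^D).
\]
\end{theorem}

\begin{proof}
The matrix $M'=M\,M[I_0]^{-1}$ has the same column lattice as $M$ and, up to sign, the same maximal minors. Since $M'[I_0]$ is the identity, the column lattice is saturated, and so is $L_n$. The columns of $M'$ indexed by $I_0\setminus\T$ form a basis of $L_n$. The maximal minors of this basis are, up to sign, the numbers $\det M[I]$ with $I\supseteq\T$. Therefore
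\[
(\det M[I_1])^2\le(\vol L_n)^2\le\det M^{\mathsf T}M\le K^{Kn^D},
\]
by the Cauchy--Binet formula and Hadamard's inequality. The volume exceeds $1$ for large $n$, so $L_n\ne0$.
\end{proof}

\section{Second step: Sparse equations turn the large minor into a single ratio}\label{s:amp}

\subsection{Some motivation}

A large determinant need not give a large denominator, because the cokernel of a matrix may be a sum of many small cyclic groups.

\begin{example}
The lattice of vectors $(x,y)\in\Z^d\times\Z^d$ with $y=2x$ has volume $5^{d/2}$. The equations $x_2=\dots=x_d=0$ leave a line whose generator has entries $0$, $1$ and $2$. The equations $x_{i+1}=y_i$, for $1\le i<d$, leave a line on which $y_d=2^dx_1$.
\end{example}

We need equations of the second kind for an arbitrary saturated lattice. They must be sparse, since every term will cost us some blocks. We choose them at random, borrowing two ideas from computer algebra: Wiedemann's sparse rows of gradually increasing density \cite{wiedemann}, and the use of random perturbations to control invariant factors \cite{egv}.

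\subsection{Cutting a lattice down to a line}

For an integer linear form $\varphi$ and a lattice $L\subseteq\Z^r$, the {\bf content} $\cont_L\varphi$ is the nonnegative generator of $\varphi(L)$. Let $\|\varphi\|_L$ be the Euclidean norm of the restriction of $\varphi$ to the span of $L$. If $\varphi(L)\ne0$, then computing volume as base times height gives
\begin{equation}\label{e:vol}
\vol(L\cap\ker\varphi)=\vol L\cdot\frac{\|\varphi\|_L}{\cont_L\varphi}.
\end{equation}
In particular, $\cont_L\varphi\le\|\varphi\|_L\vol L$.

In this subsection, $A$ is a sufficiently large integer and $\Theta=\exp(21\log^2A)$.

\begin{lemma}\label{l:gcd}
Let $\Delta$ be a positive integer with $\log\Delta\le A$. Let $Y$ be a random integer such that $\Pr(q\mid Y)\le1/q+2/A$ for every prime power $q$ dividing $\Delta$. Then $\gcd(\Delta,Y)\le\Theta$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
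The number $\Delta$ has at most $2A$ prime factors, so
\[
\E\log\gcd(\Delta,Y)\le\sum_{p^j\mid\Delta}\Big(\frac1{p^j}+\frac2A\Big)\log p
\le2+\sum_{i=2}^{2A+1}\frac{\log i}{i-1}\le7\log^2A.
\]
Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{l:sparse}
Let $L\subseteq\Z^r$ be saturated of rank $d\ge1$, and let $c$ be a positive integer with $\log c\le A/2$. There is a form $\psi$ with coefficients in $\{0,\dots,A\}$, at most $3(r/d)\log A$ of them nonzero, such that $\psi(L)\ne0$ and $\gcd(c,\cont_L\psi)\le\Theta$.
\end{lemma}

\begin{proof}
Select each coordinate independently with probability $\min\{1,(\log A)/d\}$. Give the selected coordinates independent uniform coefficients from $\{1,\dots,A\}$, and give the others coefficient $0$.

Let $p$ be a prime. Since $L$ is saturated, its reduction modulo $p$ has dimension $d$. So there are at least $d$ coordinates $i$ for which some $y\in L$ has $p\nmid y_i$. With probability at least $1-1/A$, one of them is selected. Once the other coefficients are fixed, the condition $p^j\mid\psi(y)$ confines its coefficient to one residue class modulo $p^j$. Thus $p^j$ divides $\cont_L\psi$ with probability at most $p^{-j}+2/A$.

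Apply Lemma~\ref{l:gcd} with $\Delta=c\lceil\Theta+1\rceil$. With probability at least $2/3$, we have $\gcd(\Delta,\cont_L\psi)\le\Theta$. This forces $\psi(L)\ne0$, because $\Delta>\Theta$. By Markov's inequality, the bound on the number of terms also holds with probability at least $2/3$.
\end{proof}

\begin{theorem}\label{t:cut}
Let $L\subseteq\Z^r$ be saturated of rank $d\ge1$, where $r\le\sqrt A$ and $\log\vol L\le\sqrt A$. There are integer forms $\varphi_1,\dots,\varphi_{d-1},\alpha,\beta$ with the following properties.
\begin{itemize}
\item[(A)] Together they have $O(r\log^2A)$ nonzero coefficients, each of absolute value at most $2A$.
\item[(B)] The common kernel of the $\varphi_i$ in $L$ is $\Z\gamma$, where $\alpha(\gamma)>0$ and $\beta(\gamma)>0$.
\item[(C)] In lowest terms, $\beta(\gamma)/\alpha(\gamma)$ has denominator at least $\exp(-O(r\log^2A))\vol L$.
\end{itemize}
\end{theorem}

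\begin{proof}
We lower the rank by one at each stage. Let $L'$ be the current saturated lattice, of rank $d'$, and suppose that $\log\vol L'\le A/2$. The squared norms of the coordinate forms on $L'$ sum to $d'$, so some coordinate form $\xi$ has $\|\xi\|_{L'}\ge r^{-1/2}$. Put $c=\cont_{L'}\xi\le\vol L'$.

Suppose that $d'\ge2$. Let $L''=L'\cap\ker\xi$, and choose $y\in L'$ with $\xi(y)=c$, so that $L'=L''\oplus\Z y$. Let $\psi$ be the form that Lemma~\ref{l:sparse} gives for $L''$ and $c$. Put
\[
b=\cont_{L''}\psi,\qquad g=\gcd(b,c,\psi(y))\le\Theta.
\]
By \eqref{e:vol}, we have $1\le b\le rA\vol L'$, so $\log b\le A$. For $\varphi=\psi+a\xi$ with $a$ uniform in $\{1,\dots,A\}$, we have
\[
\cont_{L'}\varphi=g\cdot\gcd(b/g,Y),\qquad\text{where } Y=\frac{\psi(y)}g+a\,\frac cg.
\]
Let $p$ be a prime dividing $b/g$. If $p$ divides $c/g$, then it never divides $Y$. Otherwise $p^j$ divides $Y$ with probability at most $p^{-j}+1/A$. By Lemma~\ref{l:gcd}, two thirds of the values of $a$ give $\cont_{L'}\varphi\le\Theta^2$. By the triangle inequality, at most one value gives $\|\varphi\|_{L'}<\frac12\|\xi\|_{L'}$. So we may choose $a$ with
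\begin{equation}\label{e:step}
\frac1{2\sqrt r\,\Theta^2}\le\frac{\vol(L'\cap\ker\varphi)}{\vol L'}\le2rA.
\end{equation}
We record $\varphi$ and continue with $L'\cap\ker\varphi$. There are fewer than $r$ stages, so the logarithm of the volume stays below $\sqrt A+r\log(2rA)\le A/2$, as we assumed.

When $d'=1$, write $L'=\Z\gamma$. Then $c=|\xi(\gamma)|\ge r^{-1/2}\vol L'$. Apply Lemma~\ref{l:sparse} to $L'$ and $c$, and take $\alpha=\pm\xi$ and $\beta=\pm\psi$ with signs chosen to satisfy (B). The denominator in (C) is at least $c/\Theta$, and \eqref{e:step} gives the stated bound. Finally, the total number of terms is $O\big(r\log A\sum_{i\le r}1/i\big)$, which proves (A).
\end{proof}

\subsection{Imposing equations with blocks}

A {\bf unit equation} says that a sum of at most three variables, not necessarily distinct, equals $1$. The reduction to such equations by binary expansion is standard; compare \cite{deloera}.

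\begin{lemma}\label{l:unit}
Consider a system of integer linear equations having $h\le2^b$ nonzero coefficients, constants included, each of absolute value at most $2^b$. There is a system of $O(hb)$ unit equations, in the same variables and some new ones, that implies it. Every solution of the original system with values in $[0,1]$ extends to a solution of the new system with values in $[0,1]$.
\end{lemma}

\begin{proof}
A one-term unit equation provides a variable equal to $1$. Rearrange each equation to have nonnegative coefficients on both sides, add $1$ to each side, and divide by $2^{2b+1}$. For every variable $z$, introduce variables for $z/2,\dots,z/2^{2b+1}$. Each side is now a sum of these variables, and we introduce variables for its partial sums. If the original variables lie in $[0,1]$, then so do all the new ones.

This leaves $O(hb)$ relations of the forms $z+z'=z''$ and $z=z''$. Using a new variable $y$, we replace the first by $z+z'+y=1=z''+y$ and the second by $z+y=1=z''+y$.
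\end{proof}

The next configuration carries a value from one $t$-set to another.

\begin{definition}
Let $P$ and $P'$ be distinct $t$-sets, and put $\ell=4t+1$. List the points of $P$, then $3t+1$ new points, and then the points of $P'$. Let $P=S_0,S_1,\dots,S_\ell=P'$ be the sets of $t$ consecutive entries in this list. For $1\le i\le\ell$, form a block from $S_{i-1}\cup S_i$ and $k-t-1$ further new points that are used nowhere else. These blocks form a {\bf wire} with {\bf ends} $P,P'$ and {\bf joints} $S_1,\dots,S_{\ell-1}$.
\end{definition}

Each joint lies in two blocks of the wire, and every other $t$-subset of a wire block lies in just one. Apart from the ends, all these $t$-sets contain a new point. If each joint has load $1$, then the weights alternate between some value $z$ and $1-z$. Since $\ell$ is odd, the first and last blocks have the same weight.

\begin{definition}\label{d:amp}
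An {\bf amplifier} is a finite family of blocks with the following data. In the set $F$ of all $t$-subsets of its blocks, some members are declared {\bf tight}. Two distinct members that are not tight are called the {\bf input} and the {\bf output}. There is a positive rational number $\rho$, the {\bf ratio}, such that:
\begin{itemize}
\item[(i)] in every weighting with load $1$ on the tight sets, the load of the output is $\rho$ times the load of the input;
\item[(ii)] every sufficiently small $\tau\ge0$ is the load of the input in some nonnegative weighting with load $1$ on the tight sets and load at most $1$ on all of $F$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:amp}
For every $\delta>0$, there is an amplifier in which all but at most $\delta|F|$ members of $F$ are tight, and whose ratio has denominator at least $\exp((m_K/K-\delta)|F|)$.
\end{theorem}

\begin{proof}
Take $n$ large, and apply Theorem~\ref{t:cut} to $L_n$ with $A=n^{3D}$. Introduce variables $z_S$ for $S\in\Ss$, together with $z_{\mathrm{in}}$ and $z_{\mathrm{out}}$. Writing $s=(1-z_S)_{S\in\Ss}$, consider the equations
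\begin{equation}\label{e:system}
\varphi_i(s-s^0)=0\ \text{ for all } i,\qquad
1-z_{\mathrm{in}}=\alpha(s-s^0),\qquad
1-z_{\mathrm{out}}=\beta(s-s^0).
\end{equation}
After multiplication by $2K$, they have $O(n^{D-1}\log^2n)$ nonzero coefficients, all integers of size $n^{O(1)}$. Lemma~\ref{l:unit} replaces them by $O(n^{D-1}\log^3n)$ unit equations.

Count each occurrence of a variable in an equation as a {\bf use}, and give each of $z_S$, $z_{\mathrm{in}}$ and $z_{\mathrm{out}}$ one extra use. Replace a variable with $q$ uses by copies $z^{(1)},\dots,z^{(q)}$, one for each use, linked by the equations $z^{(i)}+y^{(i)}=1=y^{(i)}+z^{(i+1)}$. Every variable now has at most three uses, and the size of the system has grown by a constant factor.

We enlarge $\B_n$ as follows. For each variable $z$, add a block on $k$ new points; its weight will represent $1-z$. Assign distinct $t$-subsets of this block to the uses of $z$, which is possible because $K\ge3$. For each unit equation, take a $t$-set of new points, and join it by wires to the $t$-sets assigned to the uses in that equation. Join each $S\in\Ss$ by a wire to the $t$-set assigned to the extra use of $z_S$. Different wires have disjoint sets of new points. The tight sets are the members of $\T$ and all ends and joints of wires. The input and output are the $t$-sets assigned to the extra uses of $z_{\mathrm{in}}$ and $z_{\mathrm{out}}$.

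Consider a weighting with load $1$ on the tight sets. A wire leaving the block of $z$ has weight $z$ on its first block, and hence on its last. So the unit equations hold, and therefore \eqref{e:system} holds. Moreover, $s$ is the vector of loads that the blocks of $\B_n$ place on $\Ss$. No new block contains a member of $\T$, so $s-s^0$ lies in the real span of $L_n$. Thus $s-s^0=\theta\gamma$ for some real $\theta$, and the input and output have loads $\theta\alpha(\gamma)$ and $\theta\beta(\gamma)$. This proves (i) with $\rho=\beta(\gamma)/\alpha(\gamma)$.

Conversely, let $\theta\ge0$ be small. Since $\gamma\in L_n$, a small change in the base weighting gives a positive weighting of $\B_n$ with load $1$ on $\T$ and loads $s^0+\theta\gamma$ on $\Ss$. The corresponding solution of \eqref{e:system} has values in $[0,1]$. Extending it by Lemma~\ref{l:unit} gives every new block a weight in $[0,1]$. Each member of $F$ that is not tight lies in only one block, so (ii) follows.

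We added $O(n^{D-1}\log^3n)$ blocks, and every $t$-subset of a block of $\B_n$ is tight. Hence $|F|=(K+o(1))n^D$, and only $o(n^D)$ members of $F$ are not tight. By Theorems~\ref{t:lattice} and~\ref{t:cut}, the denominator of $\rho$ is at least $\exp((m_K-o(1))n^D)$.
\end{proof}

\begin{remark}
An amplifier may have a great many points. Only the number $|F|$ of its $t$-sets will matter, because different copies are allowed to share points.
\end{remark}

\section{Third step: A chain of amplifiers extends to a design}\label{s:chain}

\subsection{Vertices of the design polytope}

Let $\Pi_v$ be the polytope of nonnegative weightings of the $k$-subsets of a $v$-set in which every $t$-subset has load $1$. The {\bf denominator} of a vertex $y$ is the least positive integer $\lambda$ for which $\lambda y$ is integral. The following argument is classical (compare \cite{graver,alonberman}).

\begin{lemma}\label{l:vertex}
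If a vertex $y$ of $\Pi_v$ has denominator $\lambda$, then $\lambda y$ is an indecomposable design. Moreover, $\Lambda(t,k,v)\le\binom vkK^{N/2}$.
\end{lemma}

\begin{proof}
The columns of the inclusion matrix in the support of $y$ are linearly independent. So a design of index $\mu$ supported there must equal $\mu y$, and then $\lambda$ divides $\mu$. This proves the first claim.

There are at most $N$ of these columns, each with $K$ ones. Cramer's rule and Hadamard's inequality give $\lambda\le K^{N/2}$. By Carath\'eodory's theorem, every design is a nonnegative combination of at most $\binom vk$ designs of the form $\lambda y$. If a coefficient exceeds $1$, then we can split off that $\lambda y$. The bound follows.
\end{proof}

\subsection{Two tools}

A {\bf $t$-graph} $G$ is a family of $t$-subsets of a $v$-set. The {\bf degree} of a smaller set is the number of members of $G$ containing it. For a family $\A$ of $(t-1)$-sets, let $G(\A)$ be the set of points $u$ such that $U\cup\{u\}\in G$ for all $U\in\A$. We call $G$ {\bf $(c,h,p)$-typical} if $|G(\A)|=(1\pm c)p^{|\A|}v$ whenever $|\A|\le h$.

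We use two cases of the design existence theorem of Glock, K\"uhn, Lo and Osthus \cite[Theorem 1.1]{gklo}, which extends that of Keevash \cite{keevash}.

\begin{theorem}[\cite{gklo}]\label{t:gklo}
\leavevmode
\begin{itemize}
\item[(A)] For every $t$-graph $F$ with at least two members, there is an integer $Q$ such that, for all large $w\equiv t-1\pmod Q$, the $t$-subsets of a $w$-set can be partitioned into copies of $F$.
\item[(B)] For every $0<p\le1$, there are $c>0$ and $h$ with the following property. If $v$ is large and $G$ is $(c,h,p)$-typical on $v$ points, then some nonnegative weighting of the $k$-sets has load $1$ on $G$ and load $0$ on all other $t$-sets.
\end{itemize}
\end{theorem}

In (A), the congruence ensures the divisibility conditions of \cite{gklo}, since $t!\binom{w-i}{t-i}$ is a multiple of $w-t+1$ for $0\le i<t$. For (B), take a design on $G$ of index $\prod_{i<t}\binom{k-i}{t-i}$, for which the divisibility conditions always hold, and divide by this index.

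Our second tool will keep the wires apart.

\begin{theorem}[Haxell \cite{haxell}]\label{t:haxell}
Suppose that a graph has maximum degree at most $\Delta\ge1$, and that its vertices are partitioned into classes of size at least $2\Delta$. Then some independent set contains one vertex from each class.
\end{theorem}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Fix $1\le t<k$ with $k\ge3$. Then, as $v\to\infty$,
\[
\exp\Big(\Big(\frac{m_K}K-o(1)\Big)N\Big)\le\Lambda(t,k,v)\le\binom vkK^{N/2}.
\]
Consequently, \eqref{e:intro} holds, $\log\Lambda(t,k,v)$ has order $v^t$, and $\Lambda(t,k,v)\ge(K/2e)^{N/2}$ for all large $v$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:mahler} and~\ref{l:vertex}, it suffices to find a vertex of $\Pi_v$ whose denominator satisfies the first inequality.

Fix a small $\varepsilon>0$. Take $c$ and $h$ from Theorem~\ref{t:gklo}(B) for $p=\varepsilon$, increasing $h$ so that $h\ge\ell K$. Choose $\eta>0$ sufficiently small in terms of these constants, and then $\delta>0$ sufficiently small in terms of $\eta$. Fix an amplifier as in Theorem~\ref{t:amp}, with $t$-graph $F$ and ratio $\rho$. Finally, fix $w\ge k+t$ and a partition of the $t$-subsets of a $w$-set into copies of $F$. From here on, implied constants may also depend on these choices.

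\medskip
\emph{Placing the amplifiers.}
Apply Theorem~\ref{t:gklo}(A) to the complete $t$-graph on $w$ points. For large $v$, we obtain a family of $w$-sets on $v'$ points, where $v\le v'\le v+O(1)$, covering each $t$-set once. Delete $v'-v$ points, choosing each one outside all the $w$-sets that contain $t$ previously deleted points. We are left with a family of {\bf cells} on $v$ points that covers each $t$-set once. Every cell has at least $w-t\ge k$ points. All but $O(v^{t-1})$ cells are {\bf full}, meaning that they have $w$ points.

Independently for each cell, put all its $t$-subsets into a $t$-graph $G_0$ with probability $\varepsilon$, put them into a $t$-graph $G_1$ with probability $\eta$, and otherwise call the cell {\bf active}. On each full active cell, place our partition into copies of $F$ by a uniformly random bijection. Each copy of $F$ carries a copy of the amplifier. Let $J$ consist of the $t$-sets of these copies that are not tight.

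We claim that, with probability tending to $1$,
\begin{equation}\label{e:typical}
|G_0(\A)|=(\varepsilon^{|\A|}+o(1))v,\qquad |G_1(\A)|=(\eta^{|\A|}+o(1))v
\end{equation}
for all $\A$ with $|\A|\le h$, and every $(t-1)$-set has degree at most $2\delta v$ in $J$. Indeed, two distinct $(t-1)$-sets lie together in at most one cell. So for all but $O(1)$ points $u$, the sets $U\cup\{u\}$ with $U\in\A$ lie in distinct cells. This gives the expectations in \eqref{e:typical}. Each degree in $J$ has expectation at most $\delta v$. All these counts depend on at most $hv$ cells, and one cell changes a count by at most $w$. By Azuma's inequality, a deviation of $v^{2/3}$ has probability $\exp(-\Omega(v^{1/3}))$, and a union bound proves the claim.

Fix such an outcome. Number the amplifiers $1,\dots,q$ in any order. Since $G_0\cup G_1$ has $(\varepsilon+\eta+o(1))N$ members, we have
\begin{equation}\label{e:count}
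q|F|\ge(1-3\varepsilon)N.
\end{equation}

\medskip
\emph{Connecting the amplifiers.}
For each $i<q$, we want a wire from the output of amplifier $i$ to the input of amplifier $i+1$. Fix an ordering of each of these ends, and let $a$ be the number of new points in a wire. A {\bf candidate} for $i$ places the new points at distinct points outside the two ends, in such a way that every $t$-subset of a wire block, other than the ends, belongs to $G_1$. Placing the points one at a time and using \eqref{e:typical}, we find at least $\kappa v^a$ candidates for each $i$, where $\kappa=(\eta^{\ell K}/2)^a$.

Say that candidates for different values of $i$ {\bf conflict} if they use a common member of $G_1$. We count the candidates, over all $i$, that use a given $T\in G_1$. There are at most $t!\,\ell K$ ways to specify the positions of the points of $T$ in the wire. Suppose that $j$ of these positions are not new. Then $j<t$, and they all belong to the same end. Every end belongs to $J$ and serves only one wire, and a $j$-set has degree at most $2\delta v^{t-j}$ in $J$. This leaves at most $2\delta v^{t-j}$ choices for $i$, and at most $v^{a-(t-j)}$ choices for the other new points.

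So each candidate has at most $2\,t!\,(\ell K)^2\delta v^a\le\kappa v^a/2$ conflicts. By Theorem~\ref{t:haxell}, we can choose all $q-1$ wires without conflicts.

\medskip
\emph{Completing the weighting.}
Choose $\tau>0$ so small that Definition~\ref{d:amp}(ii) applies to each of $\tau,\rho\tau,\dots,\rho^{q-1}\tau$. Weight amplifier $i$ so that its input has load $\rho^{i-1}\tau$. Give the blocks of wire $i$ the alternating weights $1-\rho^i\tau,\ \rho^i\tau,\ \dots,\ 1-\rho^i\tau$. In each active cell that is not full, weight all the $k$-subsets equally so as to give load $1$.

Call a $t$-set {\bf closed} if it is a tight set of one of the amplifiers, or an end or joint of one of the connecting wires. Let $\sigma(T)$ be $1$ minus the present load of $T$. Then $\sigma$ equals $1$ on $G_0$, takes values in $[0,1]$ on $G_1\cup J$, and vanishes elsewhere. It also vanishes on all closed sets.

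The function $\sigma$ is a convex combination of the indicator functions of the $t$-graphs $G=\{T:\sigma(T)>\theta\}$, for $0\le\theta<1$. Each of these satisfies $G_0\subseteq G\subseteq G_0\cup G_1\cup J$. Hence, for $|\A|\le h$,
\[
0\le|G(\A)|-|G_0(\A)|\le2h(\eta+\delta)v\le\tfrac12c\,\varepsilon^hv,
\]
and $G$ is $(c,h,\varepsilon)$-typical. By Theorem~\ref{t:gklo}(B), some nonnegative weighting has load function $\sigma$. Its blocks of positive weight contain no closed set. Adding it to our weighting gives a point $x\in\Pi_v$.

\medskip
\emph{Passing to a vertex.}
For $y\in\Pi_v$, let $\tau_i(y)$ and $\tau_i'(y)$ be the loads that the blocks of amplifier $i$ place on its input and output. Write $x$ as a convex combination of vertices. Since $\tau_1(x)>0$, there is a vertex $y$ whose support lies in that of $x$ and for which $\tau_1(y)>0$.

The only blocks in this support that contain a closed set are the amplifier and wire blocks that we placed on it. Definition~\ref{d:amp}(i) therefore gives $\tau_i'(y)=\rho\,\tau_i(y)$, and wire $i$ gives $\tau_{i+1}(y)=\tau_i'(y)$. Thus $\tau_q'(y)=\rho^q\tau_1(y)$.

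Let $\lambda$ be the denominator of $y$, and let $b$ be the denominator of $\rho$. Then $\lambda\tau_1(y)$ is an integer between $1$ and $\lambda$, and its product with $\rho^q$ is again an integer. So it is divisible by $b^q$. By Theorem~\ref{t:amp} and \eqref{e:count},
\[
\log\lambda\ge q\log b\ge(1-3\varepsilon)\Big(\frac{m_K}K-\delta\Big)N.
\]
Since $\varepsilon$ and $\delta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{Some examples and applications}\label{s:examples}

\subsection{Regular uniform hypergraphs}

For $t=1$, we have $K=k$ and $N=v$, and Theorem~\ref{t:main} applies to the function studied by Alon and Berman.

\begin{corollary}
Fix $k\ge3$ and let $v$ be large. The largest degree of a regular $k$-uniform multi-hypergraph on $v$ vertices with no proper regular spanning subhypergraph of positive degree lies between $(k/2e)^{v/2}$ and $\binom vk k^{v/2}$.
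\end{corollary}

F\"uredi's construction gives a better lower bound for $k=3$. The new information for $t=1$ is the dependence of the base on $k$.

\subsection{Triple systems}

When $K=3$, a known Mahler measure improves on Lemma~\ref{l:mahler}.

\begin{corollary}
For all large $v$, the largest index of an indecomposable triple system satisfies
\[
1.073^{\,v^2}\le\Lambda(2,3,v)\le1.317^{\,v^2}.
\]
\end{corollary}

\begin{proof}
By Jensen's formula, setting $z_{11}=0$ does not increase $\E\log|\det Z|$. Four terms of the determinant remain, and each contains a variable that appears in no other. So $m_3$ is at least the logarithmic Mahler measure of $1+x+y+z$. Smyth showed that this equals $7\zeta(3)/(2\pi^2)=0.4262\ldots$; see \cite[Appendix 1]{boyd}. Now apply Theorem~\ref{t:main}, noting that $e^{0.4262/6}>1.073$ and $3^{1/4}<1.317$.
\end{proof}

\subsection{Cyclic subgroups of Smith groups}

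The {\bf Smith group} of a family of blocks on $v$ points is the quotient of $\Z^N$ by the integer span of the columns of its inclusion matrix.

\begin{corollary}
For all large $v$, there is a family of at most $N$ blocks whose Smith group has an element of finite order at least $\exp((m_K/K-o(1))N)$.
\end{corollary}

\begin{proof}
Take the support of the vertex $y$ found in Theorem~\ref{t:main}. Its columns are independent, so the order of the all-ones vector is the denominator of $y$.
\end{proof}

This may be compared with two results for simplicial boundary matrices. Kalai \cite{kalai} found complexes whose torsion groups have order close to the Hadamard bound, in the same sense as \eqref{e:intro}. Newman \cite{newman} obtained cyclic torsion of order $\exp(c_dv^d)$ in $d$-dimensional complexes on $v$ vertices by fitting a long chain of doubling gadgets onto few vertices. Our third step follows a similar plan, with amplifiers in place of the doubling gadgets.

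\bigskip
The remaining gap in \eqref{e:intro} is a factor of less than $2e$. We do not know whether $\Lambda(t,k,v)^{2/N}$ converges as $v\to\infty$, or what its limit would be, even for triple systems.

\end{document}
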